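\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ord}{\mathrm{ord}}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof, and a correction, of the\\ Fukaya--Kato--Sharifi theorem on $(c,d)$-symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fukaya, Kato and Sharifi state that a primitive eigenspace of the relative homology of $X_1(Mp)$, with character $\theta\ne\omega^2$, is spanned by the $(c,d)$-symbols and the Manin symbol $[1:p]$, and that $[1:p]$ can be omitted when $\theta\omega^{-2}$ is ramified at $p$. We give a short elementary proof in the ramified case. In the unramified case the statement is false. The same method shows that the quotient by the $(c,d)$-symbols is then two-dimensional over the residue field, with basis $[1:p]$, $[1:M]$. We also prove their theorem on Eisenstein parts, which holds as stated.
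\end{abstract}

\section{Introduction}

Let $p\ge5$ be a prime and $M$ a positive integer with $p\nmid M\varphi(M)$. Let $N=M$ or $Mp$, and put $G=(\Z/N\Z)^\times$. Call a pair $(u,v)$ in $(\Z/N\Z)^2$ \emph{primitive} if it generates the unit ideal. By Manin's theorem \cite[Theorem 1.9]{Manin}, the $\Z_p$-module $\tilde H=H_1(X_1(N),\{\text{cusps}\},\Z_p)$ is presented by generators $[u:v]$, indexed by primitive pairs, and relations
\[
[u:v]=-[-v:u],\qquad [u:v]=[u:u+v]+[u+v:v].
\]
For integers $c,d>1$ prime to $6N$, the \emph{$(c,d)$-symbols} are
\[
{}_{c,d}[u:v]=c^2d^2[u:v]-c^2[u:dv]-d^2[cu:v]+[cu:dv].
\]

Let $\theta$ be an even $p$-adic character of $G$ of conductor divisible by $M$, and let $\cO$ be the $\Z_p$-algebra generated by its values. Let $L=\tilde H^{(\theta)}$ be the quotient of $\tilde H\otimes\cO$ by the relations $[cu:cv]=\theta(c)[u:v]$ for $c\in G$. Let $C\subseteq L$ be the $\cO$-span of the $(c,d)$-symbols. With $\omega$ the Teichm\"uller character, put
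\[
\psi=\theta\omega^{-2}.
\]
We view $\psi$ as a primitive Dirichlet character, extended by zero. It is even, and its conductor $f$ is $M$ or $Mp$. We have $f=Mp$ exactly when $\psi$ is nontrivial on $(\Z/p\Z)^\times$, and $f=1$ exactly when $\theta=\omega^2$.

Let $L_\fm$ be the Eisenstein part of $L$. All we use about it is that it is the direct summand obtained by localizing at a maximal ideal $\fm$ of the Hecke algebra containing $p$ and $U_\ell-1$ for all primes $\ell\mid N$.

\subsection*{Previous work}

The main theorem of Fukaya, Kato and Sharifi \cite[Theorem 1.1.1]{FKS} consists of assertions (I) and (II) below. Their Theorem 1.1.2 is (III). (We quote the arXiv version throughout.)
\begin{itemize}
\item[(I)] If $\theta\ne\omega^2$, then $L=C+\cO[1:p]$.
\item[(II)] If $f=Mp$, then $L=C$.
\item[(III)] If $\theta\ne\omega^2$, then $C$ projects onto $L_\fm$.
\end{itemize}
They use (II) and (III) to prove the integrality of maps from modular symbols to zeta elements; see also \cite{Sharifi}. Related maps have since been constructed by other methods \cite{SV,BPPS,Xu}. I know of no other proof of the generation theorem, and of no earlier correction to it.

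\subsection*{What is new}

\begin{theorem}\label{A}\leavevmode
\begin{itemize}
\item[(a)] If $f=Mp$, then $L=C$.
\item[(b)] If $f=M$, then $L/C\cong(\cO/p\cO)^2$. If moreover $M>1$, the classes of $[1:p]$ and $[1:M]$ form a basis.
\end{itemize}
\end{theorem}

Part (a) is (II), and it gives (I) when $f=Mp$. The only other case of (I) is $f=M>1$, and part (b) shows that \textbf{(I) is false in every instance of that case}. The character $\theta=\omega^2\left(\frac{\cdot}{5}\right)$ with $p=7$ and $M=5$ is an example. So we prove the theorem of \cite{FKS} wherever it is true, and replace it by the exact answer elsewhere.

The missing generator does not affect the applications. For $N=Mp$, let $L^{\ord}$ be the largest Hecke direct summand of $L$ on which $U_p$ is invertible.

\begin{theorem}\label{B}
If $N=Mp$ and $\theta\ne\omega^2$, then $L^{\ord}\subseteq C+\cO[1:p]$ and $L_\fm\subseteq C$.
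\end{theorem}

Thus (I) holds after projection to $L^{\ord}$, and (III) holds as stated. (If $N=M$, then $f=Mp$, so (III) follows from Theorem~\ref{A}(a).)

The proof in \cite[\S\S2.2--2.3]{FKS} eliminates eigensymbols indexed by pairs of divisors of $N$, one family at a time. It has to solve $ag+bh\in\{1,2\}$ in units $a,b$ while controlling a character value at $b$. This leads to separate arguments for even $N$, for the prime $3$ and for $M=12$, and then to polynomial computations with further exceptional cases.

We instead write down the general shape of a linear functional on $L/C$ and substitute it into the three-term relation. One substitution proves (a), and two prove (b). There are no equations to solve in units, and no cases depending on the factorization of $M$. The proof of Theorem~\ref{A} is in \S\S2--4 and uses only Manin's presentation and elementary algebra. Its first step, the decomposition into characters, is dual to the one in \cite[\S2.2]{FKS}, and we prove it here. Section~5 proves Theorem~\ref{B}. Section~6 covers the variants in \cite{FKS} for symbols with nonzero entries and for $p=3$.

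\section{The shape of a functional}

If $N=M$, choose $c=d>1$ divisible by $p$ and congruent to $1$ modulo $6N$. Then ${}_{c,d}[u:v]=(c^2-1)^2[u:v]$ is a unit multiple of $[u:v]$, so $L=C$. \emph{From now on $N=Mp$.}

Since $p\nmid|G|$, the ring $\cO/p\cO$ is a field. Let $k$ be its algebraic closure. We regard characters of $G$ as $k$-valued. This does not change their conductors, and $\omega^2$ becomes $u\mapsto u^2$.

Put $V=\Hom_\cO(L/C,k)$. By Nakayama's lemma, $L=C$ if $V=0$. By Manin's presentation, $V$ is the space of $k$-valued functions $F$ on primitive pairs such that, for all $c,d\in G$,
\begin{gather}
F(u,v)=-F(-v,u),\label{two}\\
F(u,v)=F(u,u+v)+F(u+v,v),\label{three}\\
F(cu,cv)=\theta(c)F(u,v),\label{diamond}\\
c^2d^2F(u,v)-c^2F(u,dv)-d^2F(cu,v)+F(cu,dv)=0.\label{cd}
\end{gather}

Say that a function $A$ on primitive pairs has \emph{type} $(\chi,\chi')$ if $A(cu,dv)=\chi(c)\chi'(d)A(u,v)$ for all $c,d\in G$. Since $p\nmid|G|$, every function is uniquely a sum of functions of the various types. On type $(\chi,\chi')$, the left side of \eqref{cd} is multiplication by $(c^2-\chi(c))(d^2-\chi'(d))$. This vanishes for all $c,d$ exactly when $\chi$ or $\chi'$ is $\omega^2$. Similarly, \eqref{diamond} selects the types with $\chi\chi'=\theta$. Hence:
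\begin{equation}\label{types}
\text{\eqref{diamond} and \eqref{cd} hold}\iff F=F'+F''\text{ with $F'$, $F''$ of types $(\omega^2,\psi)$, $(\psi,\omega^2)$.}
\end{equation}

\begin{lemma}\label{shape}
Every $F\in V$ has the form $F(u,v)=A(u,v)-A(v,u)$ with $A$ of type $(\omega^2,\psi)$. Moreover, $A(u,v)=0$ if $\psi(v)=0$ or $p\mid u$.
\end{lemma}

\begin{proof}
By \eqref{types}, $F$ is even in each variable, so \eqref{two} says $F(u,v)=-F(v,u)$. We may therefore take $A(u,v)=\frac12\bigl(F'(u,v)-F''(v,u)\bigr)$.

Suppose a prime $\ell$ divides both $v$ and $f$. Since $f\nmid N/\ell$, there is $d\in G$ with $d\equiv1\pmod{N/\ell}$ and $\psi(d)\ne1$. Then $dv=v$, so $A(u,v)=\psi(d)A(u,v)$, and $A(u,v)=0$. The same argument applies to the first variable, because $\omega^2$ has conductor $p$.
\end{proof}

\section{Proof of Theorem \ref{A}(a)}

Let $f=N$ and $F\in V$. We show that $F=0$. Put $a(u)=A(u,1)$. By Lemma~\ref{shape},
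\begin{equation}\label{wedge}
F(u,v)=a(u)\psi(v)-a(v)\psi(u),\qquad a(cu)=c^2a(u)\quad(c\in G),
\end{equation}
and $a(u)=0$ if $p\mid u$. Relation \eqref{three} at $(u,v)=(n,1)$ becomes
\begin{equation}\label{key}
\bigl(a(n)-a(1)\bigr)\bigl(\psi(n+1)-1\bigr)=\bigl(a(n+1)-a(1)\bigr)\bigl(\psi(n)-1\bigr).
\end{equation}

\emph{Suppose $M>1$.} For $p\mid n$ we have $a(n)=\psi(n)=0$, so \eqref{key} gives
\[
a(u)=a(1)\psi(u)\qquad\text{for all }u\equiv1\pmod p.
\]
As $f\nmid p$, some unit $u\equiv1\pmod p$ has $\psi(u)\ne1$. For this $u$ we also have $a(u)=u^2a(1)=a(1)$, so $a(1)=0$. Thus $a$ vanishes at every $u\equiv1\pmod p$. Every residue prime to $p$ is a unit multiple of such a $u$. Hence $a=0$ and $F=0$.

\emph{Suppose $M=1$.} Then $a(n)=a(1)n^2$, and we may assume $a(1)\ne0$. By \eqref{key}, the ratio $(\psi(n)-1)/(n^2-1)$ takes the same value $\lambda$ at $n=2,\dots,p-2$. Since also $\psi(\pm1)=1$, we get $\psi=(1-\lambda)+\lambda\omega^2$ on $\F_p^\times$. By linear independence of characters, $\psi$ is $1$ or $\omega^2$. The first is excluded because $f=p$, and the second gives $F=0$ by \eqref{wedge}. \qed

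\section{Proof of Theorem \ref{A}(b)}

Let $f=M$. Write $\one_{q\mid u}$ for $1$ if $q\mid u$ and $0$ otherwise.

\paragraph{Two elements of $V$.} Define
\[
B_p(u,v)=\one_{p\mid u}\,\psi(u)\,v^2,\qquad B_M(u,v)=\one_{M\mid u}\,u^2\,\psi(v),
\]
and put $E_q(u,v)=B_q(u,v)-B_q(v,u)$ for $q=p,M$. Each $B_q$ is even in both variables and satisfies $B_q(u,u+v)=B_q(u,v)$. Consequently
\[
B_q(v,u+v)=B_q(v,u),\qquad B_q(u+v,u)=B_q(u+v,-v)=B_q(u+v,v).
\]
These identities give \eqref{two} and \eqref{three} for $E_q$, and \eqref{types} gives \eqref{diamond} and \eqref{cd}. So $E_p,E_M\in V$. If $M>1$, then
\begin{equation}\label{values}
\begin{pmatrix}E_p(1,p)&E_p(1,M)\\ E_M(1,p)&E_M(1,M)\end{pmatrix}
=\begin{pmatrix}-\psi(p)&0\\0&-M^2\end{pmatrix}.
\end{equation}
If $M=1$, then $E_p(1,p)=-1$, $E_p(1,2)=0$ and $E_M(1,2)=-3$. In both cases $E_p$ and $E_M$ are linearly independent.

\paragraph{They span $V$.} Let $F\in V$, with $A$ as in Lemma~\ref{shape}. A residue $v$ with $\psi(v)\ne0$ is a unit or $p$ times a unit. For $p\nmid u$, the quantity $u^{-2}A(u,v)$ is unchanged when $u$ is multiplied by a unit, so it depends on $u$ only modulo $M$. Hence there are functions $\beta,\gamma\colon\Z/M\Z\to k$ with
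\[
A(u,v)=u^2\psi(v)\bigl(\beta(u)+\gamma(u)\one_{p\mid v}\bigr).
\]

Let $s\in\Z/M\Z$ be nonzero. A primitive character has no period smaller than its conductor, so there is $t$ with $\psi(t)\ne\psi(s+t)$. One of $t$, $s+t$ is a unit, so $(s,t)$ is primitive modulo $M$. For $x\in\F_p\smallsetminus\{0,-1\}$, apply \eqref{three} to the pair congruent to $(s,t)$ modulo $M$ and to $(x,1)$ modulo $p$:
\[
\beta(s)\bigl(\psi(t)-\psi(s+t)\bigr)x^2+\beta(t)\bigl(\psi(s+t)-\psi(s)\bigr)+\beta(s+t)\bigl(\psi(s)-\psi(t)\bigr)(x+1)^2=0.
\]
This polynomial in $x$ has degree at most $2$ and at least $p-2\ge3$ roots, so it is zero. Since $x^2$, $1$, $(x+1)^2$ are linearly independent, $\beta(s)=0$.

The part of $A$ involving $\beta$ is therefore $\beta(0)B_M$. Subtracting $\beta(0)E_M$ from $F$, we may assume $\beta=0$. Then $F(u,u+p)=0$ for $p\nmid u$, so \eqref{three} gives $F(u,p)=F(u+p,p)$. This says $\gamma(u)=\gamma(u+p)$. As $p$ generates $\Z/M\Z$, the function $\gamma$ is constant, and $F=-\gamma E_p$. Thus $\dim_kV=2$.

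\paragraph{The quotient is killed by $p$.} Take $c=1+6N$. Then $c^2-1\in p\Z_p^\times$ and
\[
{}_{c,d}[u:v]=(c^2-1)\bigl(d^2[u:v]-[u:dv]\bigr).
\]
So $p[u:dv]=d^2p[u:v]$ in $L/C$, and symmetrically $p[du:v]=d^2p[u:v]$. Hence $(\theta(d)-d^4)\,p[u:v]=0$ in $L/C$. Since $\psi\ne\omega^2$, we can choose $d$ so that $\theta(d)-d^4$ is a unit.

Thus $L/C$ is a vector space over $\cO/p\cO$, of dimension $\dim_kV=2$. For $M>1$, \eqref{values} shows that $[1:p]$ and $[1:M]$ form a basis. \qed

\begin{remark}
The counterexample to (I) needs only the first paragraph of this proof: for $M>1$, the functional $E_M$ kills $C$ and $[1:p]$ but not $[1:M]$. It kills all $[c:pd]$ with $c,d\in G$, so it also contradicts \cite[Theorem 2.1.6(b)]{FKS}.

The error is in \cite[Lemma 2.3.2(b)]{FKS}. That lemma produces a unit $b\equiv1\pmod g$ with $\rho(b)\ne1$, where $g$ is a proper divisor of $N$ and $\rho$ is a nontrivial character. No such $b$ exists if the conductor of $\rho$ divides $g$. This case is not excluded, and it is used, with $\rho=\psi$ and $g=M$, in their Lemma 2.3.3.
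\end{remark}

\section{Ordinary and Eisenstein parts}

By Theorem~\ref{A}(a), it suffices to prove Theorem~\ref{B} when $f=M$, which we assume in this section. We use the normalization of \cite{FKS}: for integers with $rv-su=1$, and for primes $\ell\mid N$,
\[
[u:v]=\Bigl\{\frac{-v}{sN}\to\frac{-u}{rN}\Bigr\},\qquad
U_\ell\{z\to z'\}=\sum_{j=0}^{\ell-1}\Bigl\{\frac{z+j}{\ell}\to\frac{z'+j}{\ell}\Bigr\}.
\]
The functionals $E_p$ and $E_M$ are boundary symbols of the familiar kind attached to Eisenstein series (compare \cite[\S2.6]{BD}). We compute the eigenvalues we need directly.

\begin{lemma}\label{hecke}
We have $E_M\circ U_p=0$, and $E_p\circ U_\ell=\ell^{-1}E_p$ for every prime $\ell\mid M$.
\end{lemma}

\begin{proof}
Let $(\chi,\chi')$ be $(\omega^2,\psi)$ or $(\psi,\omega^2)$, with conductors $(n,q)$. Then $nq=N$ and $B_q(u,v)=\one_{q\mid u}\chi(u)\chi'(v)$. Both claims are cases of the formula $E_q\circ U_\ell=\ell\chi'(\ell)^{-1}E_q$ for $\ell\mid n$, which we now prove.

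Let $\bar\chi'$ be the inverse of $\chi'$, extended by zero. For coprime integers $x,y$, put
\[
\phi(x/y)=\one_{n\mid y}\,\chi(x)\,\bar\chi'(y).
\]
This is a $\Gamma_1(N)$-invariant function on $\mathbb P^1(\mathbb Q)$, supported where $\gcd(y,N)=n$.

With $g=\gcd(u,N)$, the cusp $-u/(rN)$ is $(-u/g)/(rN/g)$ in lowest terms, and $\gcd(rN/g,N)=N/g$. So $\phi(-u/(rN))$, like $B_q(u,v)$, vanishes unless $g=q$. If $g=q$, then $rv\equiv1\pmod q$. In all cases, therefore,
\[
\phi\bigl(-u/(rN)\bigr)=\kappa B_q(u,v),\qquad \kappa=\chi(q)^{-1}\chi'(n)^{-1}.
\]
In the same way $\phi(-v/(sN))=\kappa B_q(v,u)$. Thus $\kappa E_q$ is the functional $\{z\to z'\}\mapsto\phi(z')-\phi(z)$.

For a prime $\ell\mid n$ we have
\[
\sum_{j=0}^{\ell-1}\phi\Bigl(\frac{x+jy}{\ell y}\Bigr)
=\one_{n\mid\ell y}\,\bar\chi'(\ell y)\sum_{j=0}^{\ell-1}\chi(x+jy)
=\ell\chi'(\ell)^{-1}\phi(x/y).
\]
In the first equality, a fraction not in lowest terms has $\ell\mid x+jy$ and $\ell\nmid y$, so it contributes zero to both sides. The second equality is clear if $n\mid y$ or $n\nmid\ell y$. Otherwise $x+jy$ runs over a fibre of $\Z/n\Z\to\Z/(n/\ell)\Z$. This fibre is stable under a unit $d\equiv1\pmod{n/\ell}$ with $\chi(d)\ne1$, so the sum of $\chi$ over it is zero, as required.
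\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Since $\theta\ne\omega^2$, we have $M>1$. By \S4, the functionals $E_p,E_M\colon L\to k$ satisfy
\[
\ker E_M=C+\cO[1:p],\qquad \ker E_p\cap\ker E_M=C.
\]
By Lemma~\ref{hecke}, $E_M$ vanishes on $U_pL$, which contains $L^{\ord}$ and hence $L_\fm$.

Choose a prime $\ell\mid M$. Since $p\nmid\varphi(M)$, we have $\ell\not\equiv1\pmod p$. So $U_\ell-\ell^{-1}$ is not in $\fm$, and it is invertible on $L_\fm$. By Lemma~\ref{hecke}, $E_p$ also vanishes on $L_\fm$.
\end{proof}

\section{Two variants}

\subsection*{Symbols with nonzero entries}

Let $L^0\subseteq L$ be the span of the $[u:v]$ with $u,v\ne0$, and let $C^0$ be the span of the corresponding $(c,d)$-symbols. The module $L^0$ is the $\theta$-eigenspace of homology relative to the cusps not lying over $0\in X_0(N)$, and it is a Hecke submodule of $L$.

The Manin relations give $[u:u]=[u:-u]=0$ for $u\in G$. Hence they remain true when every symbol with a zero entry is replaced by $0$, as observed in \cite[\S2.1]{FKS}. This defines a retraction $L\to L^0$ carrying $C$ onto $C^0$, so
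\[
C\cap L^0=C^0.
\]
It follows that Theorems~\ref{A} and~\ref{B} hold for $(L^0,C^0)$ whenever $\theta\ne\omega^2$. Here we use that $[1:p]$ and $[1:M]$ lie in $L^0$ when $f=M>1$.

If $\theta=\omega^2$, then $N=p$, and $E_p$ vanishes on $L^0$ by its definition. Also $E_M$ vanishes on $L_\fm$ by Lemma~\ref{hecke}, and $C=\ker E_p\cap\ker E_M$ by \S4. So $L^0_\fm\subseteq C^0$ in this case too. This proves \cite[Remark 1.1.3]{FKS}, with the same correction to (I).

\subsection*{The prime $3$}

The following is \cite[Theorem 2.1.6(c)]{FKS}. Up to units, the two extra generators are the eigensymbols $\alpha^{N,1}_{1,\theta}$ and $\alpha_{1,\theta}$ used there.

\begin{proposition}
Let $p=3\nmid M\varphi(M)$, let $N=3M$, and let $\theta$ be even of conductor $N$. Then $L$ is spanned by $C$, $[0:1]$ and $\sum_{c\in G}[c:1]$.
\end{proposition}

\begin{proof}
Here $\omega^2=1$, $\psi=\theta$ and $M>1$. Lemma~\ref{shape} still holds, apart from the vanishing for $p\mid u$. So every $F\in V$ satisfies \eqref{wedge} and \eqref{key}, with $a$ invariant under $G$. The values of $F$ on the two extra generators are $a(0)$ and $|G|a(1)$. By Nakayama's lemma, it suffices to show that $a(0)=a(1)=0$ forces $a=0$.

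Under this assumption $a$ vanishes on units. Also, \eqref{key} gives
\begin{equation}\label{step}
a(n)=a(n+1)\quad\text{if $n$ and $n+1$ are both nonunits.}
\end{equation}
Write residues as $(s,i)\in\Z/M\Z\times\Z/3\Z$, so that $a(s,1)=a(s,2)$. Since $\theta(1,2)=-1$, equation \eqref{key} at $n=(0,1)$ gives $a(0,1)=0$. Then \eqref{step} at $n=(-1,0)$ gives $a(-1,0)=0$, so $a(s,0)=0$ for every unit $s$.

Next, $a(s,1)=0$ implies $a(s+1,1)=0$. This is clear if $s+1$ is a unit. Otherwise apply \eqref{step}, with $n=(s,0)$ if $s$ is a unit and $n=(s,1)$ if not. By induction, $a$ vanishes at all residues prime to $3$.

Finally, let $u\ne0$ be divisible by $3$. By primitivity there is $v$ with $\theta(v)\ne\theta(u+v)$. Then $(u,v)$ is primitive and $3\nmid v$, so $a(v)=a(u+v)=0$. Relation \eqref{three} reads $a(u)(\theta(v)-\theta(u+v))=0$, so $a(u)=0$.
\end{proof}

The abstract ``spaces of modular symbols'' of \cite[\S2.1]{FKS} are quotients of the module presented by Manin's relations. So the spanning statements in Theorem~\ref{A} and in this proposition hold for them as well.

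\begin{thebibliography}{9}

\bibitem{BD} J.~Bella\"iche and S.~Dasgupta, \emph{The $p$-adic $L$-functions of evil Eisenstein series}, Compos. Math. \textbf{151} (2015), 999--1040.

\bibitem{BPPS} C.~Busuioc, J.~Park, O.~Patashnick and G.~Stevens, \emph{Modular symbols with values in Beilinson--Kato distributions}, arXiv:2311.14620.

\bibitem{FKS} T.~Fukaya, K.~Kato and R.~Sharifi, \emph{Modular symbols and the integrality of zeta elements}, Ann. Math. Qu\'e. \textbf{40} (2016), 377--395; arXiv:1507.00495.

\bibitem{Manin} Yu.~I.~Manin, \emph{Parabolic points and zeta functions of modular curves}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972), 19--66.

\bibitem{Sharifi} R.~Sharifi, \emph{An extension of the Fukaya--Kato method}, arXiv:2208.06777.

\bibitem{SV} R.~Sharifi and A.~Venkatesh, \emph{Eisenstein cocycles in motivic cohomology}, arXiv:2011.07241.

\bibitem{Xu} P.~Xu, \emph{Localization and elliptic motivic relations}, arXiv:2608.00300.

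\end{thebibliography}

\end{document}
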